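\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rk}[Lem]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title[Maps that vanish on $E_n^{hG}$ at every height]{Maps of finite spectra that vanish on $E_n^{hG}$ at every height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime, $E_n$ the Lubin-Tate spectrum, and $G_n$ the extended Morava stabilizer group. For each $d \geq 0$, we construct an essential map of finite spectra that is null after smashing with $E_n^{hG}$, for every height $n$ and every closed subgroup $G$ of $G_n$ of dimension at most $d$. In particular, the higher real $K$-theories of all heights, taken together, do not detect all maps of finite spectra. We also show that the sphere has no finite resolution by products of modules over these spectra. The main tool is a nilpotence theorem for cyclic $p$-groups whose exponent does not depend on the order of the group.
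\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. Let $E_n$ be the Lubin-Tate spectrum of the Honda formal group law of height $n$ over $\mathbb{F}_{p^n}$, and let $G_n = S_n \rtimes \mathrm{Gal}$ be the extended Morava stabilizer group. For each closed subgroup $G$ of $G_n$, Davis \cite{Davis} used the continuous action of $G$ to define a homotopy fixed point spectrum $E_n^{hG}$. By \cite{BD}, it agrees with the spectrum of Devinatz and Hopkins \cite{DH}. The group $G$ is a compact $p$-adic analytic group, so it has a dimension, which lies between $0$ and $n^2$. At one end is $E_n^{hG_n} \simeq L_{K(n)}S^0$. At the other end, $G$ is finite and $E_n^{hG}$ is a higher real $K$-theory.

A basic use of these spectra is to show that maps are essential, and finite groups have been very effective for this purpose. They underlie the work of Ravenel \cite{Ravenel} and of Hill, Hopkins, and Ravenel \cite{HHR} on the Kervaire invariant. Li, Shi, Wang, and Xu \cite{LSWX} study a tower of theories, indexed by the cyclic $2$-groups, that detects more as the group grows. Also, in the cases treated in \cite{GHMR} and \cite{Henn}, $L_{K(n)}S^0$ has a finite resolution by higher real $K$-theories. Thus, it is natural to ask whether finite groups see everything once the height is allowed to vary. If they do not, one can ask the same of the groups of dimension at most $d$. We show that the answer is no, for every $d$.

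Let $R$ be a spectrum with a unit map $S^0 \rightarrow R$. We say that $R$ \emph{kills} a map $f \colon S^m \rightarrow X$ if the composite $S^m \rightarrow X \rightarrow X \wedge R$ is null. If $R$ is a ring spectrum, this is the same as saying that $f \wedge R$ is null.

\begin{Thm}\label{main}
For every prime $p$ and every $d \geq 0$, there is a finite $p$-local spectrum $X$ and an essential map $S^m \rightarrow X$ that is killed by $E_n^{hG}$, for all $n \geq 1$ and all closed subgroups $G$ of $G_n$ with $\dim G \leq d$. As $d \rightarrow \infty$, one can take $m$ and the dimensions of the cells of $X$ to lie between $0$ and $d^{\,4+o(1)}$.
\end{Thm}

The closest earlier result that we know of is due to Hill \cite{Hill}, who proved that $\eta^3$ is killed by $E_n^{hF}$ for every cyclic $2$-group $F$ in $S_n$. As he points out, $\eta^3$ is detected when the quaternion group $Q_8$ is allowed.

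If $G$ has no $p$-torsion, then $E_n^{hG}$ kills every map of Adams-Novikov filtration greater than $\dim G$, by the descent spectral sequence. So the difficulty in Theorem \ref{main} is the torsion. A group with $p$-torsion has cohomology in arbitrarily high degrees, and $S_n$ contains arbitrarily large cyclic $p$-groups as $n$ varies. Nor is it enough to show that a class vanishes on the $E_2$-term, since it may reappear in higher filtration. This happens to the Kervaire classes \cite[\S 1.1]{LSWX}.

We deduce Theorem \ref{main} from the following result about finite groups, which is not special to Lubin-Tate spectra. We write $f^c \colon S^{cm} \rightarrow X^{\wedge c}$ for the $c$-fold smash power of $f$.

\begin{Thm}\label{finite}
For each $c \geq 1$, there is a map $f \colon S^m \rightarrow X$, where $X$ is a finite $p$-local spectrum with cells in dimensions between $0$ and $m+1$, such that:
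\begin{enumerate}
\item[(a)] $f^c$ is essential, even after $p$-completion;
\item[(b)] $f$ is killed by $R^{hF}$ whenever $R$ is a complex orientable $p$-local $E_\infty$-ring and $F$ is a finite group, with cyclic or $Q_8$ Sylow $p$-subgroup, that acts on $R$ by $E_\infty$-maps;
\item[(c)] $m \leq c^{1+o(1)}$ as $c \rightarrow \infty$.
\end{enumerate}
\end{Thm}

Since $c$ is arbitrary, we also obtain a global counterpart to the resolutions of \cite{GHMR} and \cite{Henn}, with the opposite conclusion.

\begin{Cor}\label{resolution}
Fix $d$. Neither $S^0_{(p)}$ nor $S^0_p$ lies in the thick subcategory generated by all products $\prod_i T_i$, where each $T_i$ is a module over some $E_{n_i}^{hG(i)}$ with $\dim G(i) \leq d$.
\end{Cor}

We do not prove that the spectrum $X$ in Theorem \ref{main} can be taken to be a sphere. That would follow from Freyd's generating hypothesis (Remark \ref{freyd}). Unconditionally, we obtain it when the torsion is bounded.

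\begin{Thm}\label{sphere}
For all $d$ and $b$, there is a nonzero element of $\pi_\ast(S^0_{(p)})$ that maps to zero in $\pi_\ast(E_n^{hG})$, for all $n$ and all closed $G$ such that $\dim G \leq d$ and every finite $p$-subgroup of $G \cap S_n$ has order at most $b$.
\end{Thm}

The proof of Theorem \ref{finite} takes place in the Thom spectrum $y(k)$. In a range of degrees, $\pi_\ast(y(k))$ contains a large polynomial algebra, whereas the fixed points of the norm of $BP$ to a fixed finite group have comparatively few homotopy classes. By counting, some nonzero polynomial $y$ is killed by the norms to $C_p$, $C_{p^2}$, and $Q_8$. The key step, Theorem \ref{uniform}, shows that $y^4$ is then killed by the norm to \emph{every} cyclic $p$-group. Since $y$ lies in a polynomial algebra, its powers remain nonzero throughout the range.

Several ingredients come from earlier work. The comparison of $y(k)$ with a triple loop space is due to Mahowald, Ravenel, and Shick \cite{MRS}. Our count of monomials is of the kind that Burklund \cite{Burklund} makes on the Adams $E_2$-term. The use of Euler classes to prove nilpotence goes back to Quillen and Venkov \cite{QV} and is developed for spectra in \cite{MNN}. The passage from finite to closed subgroups uses Scheiderer's profinite form of Brown's theorem \cite{Scheiderer}.

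The paper is arranged as follows. Section 2 fixes notation and recalls what we need. Section 3 computes $\pi_\ast(y(k))$ in a range, and Section 4 bounds the size of the fixed points of norms. Section 5 proves the nilpotence theorem for cyclic groups, and Section 6 proves Theorem \ref{finite}. Section 7 passes from the finite subgroups of $G$ to $G$. Section 8 proves Theorem \ref{main}, Corollary \ref{resolution}, and Theorem \ref{sphere}.

\section{Notation, Terminology, and Preliminaries}

All spectra are $p$-local, and we work in the $\infty$-category of spectra. A map is \emph{unital} if it is a map under $S^0$. If $R$ kills $f$ and there is a unital map $R \rightarrow R'$, then $R'$ kills $f$. We write $X^\vee$ for the Spanier-Whitehead dual of $X$. Constants in $O(-)$ may depend on $p$.

If $M$ is a finitely generated $\Zset_{(p)}$-module, $r(M)$ is its minimal number of generators. This number is subadditive in short exact sequences and does not increase on passing to subquotients. For a connective spectrum $T$ of finite type, set
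\[\rho_j(T) = \max_{i \leq j} \, r(\pi_i(T)), \qquad \beta_j(T) = \sum_{i \leq j} \dim H_i(T;\Fp).\]
A minimal cell structure on $T$ gives
\begin{equation}\label{count}
\rho_j(T \wedge T') \leq \beta_j(T) \, \rho_j(T').
\end{equation}

\begin{Def}
Fix $f \colon S^m \rightarrow X$, with $X$ finite. For a spectrum $T$, let $\nu(T)$ be the least $c$ such that $f^c \wedge V \wedge T$ is zero on homotopy groups for every finite spectrum $V$. If there is no such $c$, then $\nu(T) = \infty$.
\end{Def}

\begin{Lem}\label{nu}
\begin{enumerate}
\item[(a)] If $T' \rightarrow T \rightarrow T''$ is a cofiber sequence, then $\nu(T) \leq \nu(T') + \nu(T'')$.
\item[(b)] The number $\nu$ does not increase on passing to a retract or smashing with a finite spectrum, and $\nu(\prod_i T_i) = \sup_i \nu(T_i)$.
\item[(c)] If $R$ is a ring spectrum, then $R$ kills $f^c$ if and only if $\nu(R) \leq c$. In this case, $\nu(T) \leq c$ for every $R$-module $T$.
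\end{enumerate}
\end{Lem}

\begin{proof}
For (a), let $c = \nu(T'')$. The image under $f^c$ of a class in $\pi_\ast(V \wedge T)$ lifts to $\pi_\ast(X^{\wedge c} \wedge V \wedge T')$, and $X^{\wedge c} \wedge V$ is finite. Part (b) holds because smashing with a finite spectrum commutes with products. For (c), if $\nu(R) \leq c$, apply $f^c$ to the unit of $R$. Conversely, if $R$ kills $f^c$, then $f^c \wedge T$ factors through the null map $S^{cm} \wedge T \rightarrow X^{\wedge c} \wedge R \wedge T$.
\end{proof}

For a finite group $F$, let $N^F$ be the norm from spectra to genuine $F$-spectra \cite{HHR}. It is symmetric monoidal and preserves connectivity. Its geometric fixed points are $\Phi^H N^F T \simeq T^{\wedge [F:H]}$. If $H$ is normal, there is a natural equivalence $\Phi^H N^F T \simeq N^{F/H}T$ of genuine $F/H$-spectra \cite[\S 2]{ABG}. The restriction of $N^F T$ to $H$ is $N^H(T^{\wedge [F:H]})$.

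We recall the definition of $E_n^{hG}$. Let $F_n = \mathrm{colim}_U \, E_n^{hU}$, where $U$ runs over the open normal subgroups of $G_n$. This is a discrete $G_n$-spectrum. If $\{M_I\}$ is the usual tower of generalized Moore spectra of type $n$, then \cite[\S 9]{Davis}
\begin{equation}\label{definition}
E_n^{hG} = \mathrm{holim}_I \, (F_n \wedge M_I)^{hG}.
\end{equation}
The group $G_n$ acts on $E_n$ by $E_\infty$-maps \cite{GH}. For finite $H$, the spectrum $E_n^{hH}$ is the ordinary homotopy fixed point spectrum, and it is the $K(n)$-localization of the $E(n)$-local spectrum $\mathrm{colim}_{U \supset H} \, E_n^{hU}$, where $U$ is open \cite[Def. 1.5, Thm. 3]{DH}.

Finally, we use Hewett's classification \cite{Hewett}. Every finite $p$-subgroup of $S_n$ is cyclic, unless $p=2$ and $n \equiv 2 \pmod 4$. In that case, every finite $2$-subgroup is isomorphic to a subgroup of $Q_8$.

\section{The homotopy groups of $y(k)$ in a range}

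Let $k \geq 2$, $N = p^k$, and $q = 2N-2$. Let $J$ be the homotopy fiber of the James-Hopf map $\Omega S^3 \rightarrow \Omega S^{2N+1}$. It is $p$-locally the James construction $J_{N-1}S^2$. By theorems of Mahowald and Hopkins, $H\Fp$ is the Thom spectrum of a double loop map out of $\Omega^2 S^3$. Restricting along $\Omega J \rightarrow \Omega^2 S^3$ gives an $E_1$-ring
\[A = y(k).\]
By \cite[\S 3.1]{MRS}, $H_\ast(A;\Fp)$ embeds in the dual Steenrod algebra. Its image is $E(\tau_0, \ldots, \tau_{k-1}) \otimes \Fp[\xi_1, \ldots, \xi_k]$ for $p$ odd, and $\mathbb{F}_2[\xi_1, \ldots, \xi_k]$ for $p=2$. Hence,
\begin{equation}\label{basic}
\pi_0(A) = \Fp, \qquad \pi_i(A) = 0 \ \text{ for } 0 < i < q, \qquad \beta_j(A) \leq 2^k (j+1)^k.
\end{equation}

Let $\DD = \Sigma^\infty_+ \Omega^3 S^{2N+1}$. By the Snaith splitting, $\DD$ is the free $E_3$-algebra on $S^q$, so it is a graded ring $\bigvee_{w \geq 0} D_w$. We call $w$ the \emph{weight}. For $w \geq 1$, the cells of $D_w$ lie in dimensions between $qw$ and $(q+2)w-2$.

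The next result is a form of the comparison made in \cite{MRS}. We give a proof because we need the ring structure.

\begin{Thm}\label{range}
There is a degree-preserving isomorphism
\[\theta \colon \bigoplus_{w \leq N-1} H_\ast(D_w;\Fp) \longrightarrow \bigoplus_{i < qN} \pi_i(A),\]
such that $\theta(xx') = \theta(x)\theta(x')$ whenever the weights of $x$ and $x'$ have sum at most $N-1$.
\end{Thm}

\begin{proof}
The principal fibration $J \rightarrow \Omega S^3$ has an action map $J \times \Omega^2 S^{2N+1} \rightarrow J$ over $\Omega S^3$. Looping it and taking Thom spectra gives a map of $E_1$-rings $\mu \colon A \wedge \DD \rightarrow A$ that extends the identity of $A$. The homotopy orbit space of $\Omega^3 S^{2N+1}$ acting on $\Omega J$ is $\Omega^2 S^3$. Since the Thom spectrum functor preserves colimits, $A \wedge_{\DD} S^0 \simeq H\Fp$.

Give $A$ and $\DD$ the multiplicative filtrations $A_w = \tau_{\geq qw}A$ and $\DD_w = \bigvee_{u \geq w} D_u$, for $w \geq 0$. The $w$th stage of the product filtration on $A \wedge \DD$ is $qw$-connective, so $\mu$ refines to a map of filtered $E_1$-rings. By (\ref{basic}), $\gr^0 A = H\Fp$. Thus, we obtain a map of graded $E_1$-rings
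\[\varphi \colon H\Fp \wedge \DD \rightarrow \gr A,\]
which is an equivalence in weight zero. Let $C$ be its cofiber. It suffices to show that the weight $w$ part $C_w$ vanishes for $w \leq N-1$.

Let $T_\bullet = A_\bullet \wedge_{\DD_\bullet} S^0$. Then $T_w$ is $qw$-connective, $T_0 \simeq H\Fp$, and $\gr T \simeq \gr A \wedge_\DD S^0$. In positive weights, this last spectrum is $C \wedge_\DD S^0$. The map $T_0 \rightarrow \gr^0 T \simeq H\Fp$ is an isomorphism on $\pi_0$, so $T_1 \simeq 0$.

Now let $1 \leq w \leq N-1$, and suppose that $C_u \simeq 0$ for $u < w$. Then $\gr^u T \simeq 0$ for $0 < u < w$, and $\gr^w T \simeq C_w$. Hence, $T_w \simeq T_1 \simeq 0$, and $C_w \simeq \Sigma T_{w+1}$ has no homotopy in degrees at most $q(w+1)$. On the other hand, $(q+2)w-2 < q(w+1)$, so neither $H\Fp \wedge D_w$ nor $\gr^w A$ has homotopy in degrees at least $q(w+1)$. Therefore, $C_w$ has no homotopy in degrees greater than $q(w+1)$, and $C_w \simeq 0$.
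\end{proof}

By Cohen's computation \cite[III]{CLM}, $H_\ast(\DD;\Fp)$ is a free graded commutative algebra with at least $j-1$ polynomial generators of weight $p^j$, for each $j \geq 2$. Let $\PP$ be the subalgebra on the polynomial generators. It is an integral domain.

\begin{Lem}\label{large}
For all sufficiently large $\ell$, independently of $k$, there are a weight $1 \leq w \leq p^\ell$ and a degree $t \leq 2Np^\ell$ in which $\PP$ has dimension at least $p^{\ell^3/20}$.
\end{Lem}

\begin{proof}
Choose $s = \sum_{2 \leq j \leq \ell/2}(j-1) = \ell^2/8 + O(\ell)$ polynomial generators of weight at most $p^{\ell/2}$. The monomials in them with all exponents less than $p^{\ell/2}/s$ have weight at most $p^\ell$. There are at least $(p^{\ell/2}/s)^s = p^{\ell^3/16 - o(\ell^3)}$ of them. A monomial of weight $w$ has degree between $qw$ and $(q+2)w = 2Nw$. So only $O(p^{2\ell})$ pairs $(w,t)$ occur, and one of them has the required number of monomials.
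\end{proof}

\section{Fixed points of norms}

For a finite group $F$, define connective spectra with units by
\[B_F = (N^F BP)^F, \qquad U_F = (N^F MU)^F.\]
The unital map $BP \rightarrow MU$ gives a unital map $B_F \rightarrow U_F$.

\begin{Lem}\label{universal}
If $F$ acts on a complex orientable $E_\infty$-ring $R$, then there is a unital map $U_F \rightarrow R^{hF}$.
\end{Lem}

\begin{proof}
An orientation gives a unital map $MU \rightarrow R$. Since $R$ is an $E_\infty$-ring, its $F$-action and multiplication give an equivariant unital map $R^{\wedge F} \rightarrow R$. The desired map is
\[(N^F MU)^F \rightarrow (MU^{\wedge F})^{hF} \rightarrow (R^{\wedge F})^{hF} \rightarrow R^{hF}. \qedhere\]
\end{proof}

\begin{Lem}\label{small}
Let $F$ be a fixed cyclic $p$-group or $Q_8$. Then $B_F$ has finite type, and $\rho_j(B_F)$ and $\beta_j(B_F)$ are at most $\exp(O(\log^2 j))$.
\end{Lem}

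\begin{proof}
Isotropy separation gives $B_F$ a finite filtration with quotients $(BP^{\wedge [F:H]})_{hW}$, where $H$ runs over the subgroups of $F$ and $W = F/H$. Both $\pi_\ast(BP^{\wedge a})$ and $H_\ast(BP^{\wedge a};\Fp)$ are polynomial, with $a$ generators in each degree $2(p^i-1)$. So their total ranks through degree $j$ are at most $(j+1)^{O(a \log j)}$.

The group $W$ is cyclic, $C_2 \times C_2$, or $Q_8$. Thus, the trivial $W$-module has a free resolution of rank at most $i+1$ in degree $i$, and $r(H_i(W;M)) \leq (i+1) \, r(M)$. The bounds follow from the homotopy orbit spectral sequences for homotopy and homology.
\end{proof}

\section{Nilpotence for cyclic $p$-groups}

In this section, $F = C_{p^e}$. We let $H_j$ be the subgroup of order $p^j$, with $H_j = F$ for $j \geq e$. We regard $A = y(k)$ as a genuine $F$-spectrum with trivial action. The only facts about $A$ that we use here are the first two in (\ref{basic}).

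\begin{Thm}\label{uniform}
Let $Q$ be a connective $E_1$-ring in genuine $F$-spectra, and let $x \in \pi_t^F(A \wedge Q)$, where $t \geq 0$ and $2(t+1) \leq N^2$. Suppose that, for each $0 \leq i \leq e$, the image of $x$ in
\[\pi_t^{H_{i+2}/H_i}(A \wedge \Phi^{H_i}Q)\]
is zero. Then $x^4 = 0$.
\end{Thm}

The hypothesis involves only groups of order at most $p^2$, and the exponent does not depend on $e$.

Embed $F$ in the circle $\mathbb{T}$. Let $\lambda_j$ be the character $z \mapsto z^{p^j}$, whose kernel on $F$ is $H_j$, and let $a_j \colon S^0 \rightarrow S^{\lambda_j}$ be its Euler class. Put $B = A \wedge Q$, and grade the ring $\pi_\star^F(B)$ on the integers and the $\lambda_j$. The classes $a_j$ are central, and $a_j = 0$ for $j \geq e$. By the cofiber sequence
\[S(c\lambda_j)_+ \rightarrow S^0 \rightarrow S^{c\lambda_j},\]
a class is a multiple of $a_j^c$ if and only if it vanishes on the unit sphere $S(c\lambda_j)$.

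\begin{Lem}\label{euler}
For every $j \geq 0$, $a_{j+1}$ is a multiple of $a_j^N$ in $\pi_\star^F(B)$.
\end{Lem}

\begin{proof}
Let $\lambda$ be the standard character of $\mathbb{T}$, and consider the $\mathbb{T}$-map
\[S(N\lambda)_+ \rightarrow S^0 \rightarrow S^{\lambda^p} \wedge A.\]
Since $\mathbb{T}$ acts freely on $S(N\lambda)$, this is a class in $A^0$ of the Thom spectrum of $-\lambda^p$ over $\mathbb{C}P^{N-1}$. That Thom spectrum has dimension $2N-4$, and the fiber of $A \rightarrow H\Fp$ is $(2N-2)$-connective. So the class is determined by its image in $H^2(\mathbb{C}P^{N-1};\Fp)$. This image is $c_1(\lambda^p) = p \, c_1(\lambda) = 0$.

Therefore, the Euler class of $\lambda^p$ is a multiple of $a_\lambda^N$ in $\pi_\star^{\mathbb{T}}(A)$. Pull this relation back along $\lambda_j \colon F \rightarrow \mathbb{T}$, and map $A$ to $B$.
\end{proof}

Put $h = t+1$, and define $b_{-1} = 1$ and $b_i = a_i^h$, for $0 \leq i \leq e$. Then $b_e = 0$, and each $b_i$ is a multiple of $b_{i-1}$.

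\begin{Lem}\label{window}
Under the hypotheses of Theorem \ref{uniform}, $b_{i-1}x^2$ is a multiple of $b_{i-1}b_i$, for $0 \leq i \leq e$.
\end{Lem}

\begin{proof}
Let $B_0 = B$, and let $B_i$ be the ring $S^{\infty\lambda_{i-1}} \wedge B$, for $i \geq 1$. For $H \supset H_i$, we have $\pi_\ast^H(B_i) = \pi_\ast^{H/H_i}(\Phi^{H_i}B)$. So the image of $x$ in $B_i$ restricts to zero on $H_{i+2}$. The circle $S(\lambda_{i+2})$ has one orbit of $0$-cells and one orbit of $1$-cells, both of type $F/H_{i+2}$. Hence, $x^2$ vanishes in the $B_i$-cohomology of $S(\lambda_{i+2})$.

For $i \geq 1$, the cofiber of $S^{h\lambda_{i-1}} \wedge B \rightarrow B_i$ is $(2h+1)$-connective, whereas $S(\lambda_{i+2})_+ \wedge S^{2t+1}$ has dimension $2h$. So $b_{i-1}x^2$ already vanishes in the $B$-cohomology of $S(\lambda_{i+2})$. This also holds for $i=0$, by the first paragraph. Thus, $b_{i-1}x^2$ is a multiple of $a_{i+2}$.

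By two applications of Lemma \ref{euler}, $a_{i+2}$ is a multiple of $a_i^{N^2}$. Since $N^2 \geq 2h$, it is a multiple of $b_i^2$, and hence of $b_{i-1}b_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $z = x^2$. By Lemma \ref{window}, for $0 \leq i \leq e$ we can write
\[z = l_i + u_i, \qquad b_{i-1}l_i = 0, \qquad u_i \in (b_i).\]
Since $b_{-1} = 1$ and $b_e = 0$, we have $l_0 = 0$ and $l_e = z$. If $j \geq i-1$, then $u_j$ is a multiple of the central element $b_{i-1}$, so that $l_iu_j = u_jl_i = 0$. Therefore, for $0 \leq i < e$,
\[z \, l_{i+1} = (l_i + u_i) \, l_{i+1} = l_i \, l_{i+1} = l_i \, (l_{i+1} + u_{i+1}) = l_i \, z.\]
Also, $l_iz = l_i^2 = z\,l_i$. So $z\,l_i$ does not depend on $i$, and $z^2 = z\,l_e = z\,l_0 = 0$.
\end{proof}

\section{A map killed by every higher real $K$-theory}

In this section, we prove Theorem \ref{finite}. Let $\mathcal{C}$ consist of the cyclic groups of order $1$, $p$, and $p^2$, together with $Q_8$ if $p=2$.

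\begin{Lem}\label{kernel}
For all large $k$, there is an integer $\ell = O(k^{2/3})$ and a nonzero homogeneous element of $\PP$, of weight $1 \leq w \leq p^\ell$ and degree $t \leq 2Np^\ell$, whose image $y \in \pi_t(A)$ under $\theta$ is killed by $B_C$ for every $C$ in $\mathcal{C}$.
\end{Lem}

\begin{proof}
For $t \leq 2N^2$, (\ref{count}), (\ref{basic}), and Lemma \ref{small} show that the $\Fp$-vector space $\bigoplus_{C \in \mathcal{C}} \pi_t(A \wedge B_C)$ has dimension at most $p^{\gamma k^2}$, where $\gamma$ depends only on $p$. Let $\ell$ be the least integer with $\ell^3/20 > \gamma k^2$. For large $k$, we have $\ell < k$, so $\theta$ is defined in weights up to $p^\ell$. The Hurewicz map then has nonzero kernel on the space given by Lemma \ref{large}.
\end{proof}

\begin{Lem}\label{allcyclic}
For large $k$, the class $y^4$ is killed by $U_F$ whenever $F$ is a cyclic $p$-group, and also when $p=2$ and $F=Q_8$.
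\end{Lem}

\begin{proof}
For $Q_8$, this follows from Lemma \ref{kernel}. Let $F$ be cyclic and let $Q = N^F MU$. Let $x$ be the image of $y$ in $\pi_t(A \wedge U_F) = \pi_t^F(A \wedge Q)$. Since $t \leq 2Np^\ell$ and $\ell = o(k)$, we have $2(t+1) \leq N^2$ for large $k$. This condition does not involve $F$.

Let $C = H_{i+2}/H_i$, which belongs to $\mathcal{C}$. As a genuine $C$-spectrum, $\Phi^{H_i}Q$ is $N^C(MU^{\wedge [F:H_{i+2}]})$, which receives a unital map from $N^C BP$. So the image of $x$ in $\pi_t^C(A \wedge \Phi^{H_i}Q)$ comes from the image of $y$ in $\pi_t(A \wedge B_C)$, which is zero. By Theorem \ref{uniform}, $x^4 = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Given $c$, choose the least $k$ that is large enough for Lemmas \ref{kernel} and \ref{allcyclic} and satisfies $p^{k-\ell} \geq 8c$. Let $m = 4t$, let $X$ be a finite $(m+1)$-skeleton of $A$, and let $f \colon S^m \rightarrow X$ lift $y^4$. Since $\ell = O(k^{2/3})$, we have $p^k = c^{1+o(1)}$. So $m \leq 8p^{k+\ell} = c^{1+o(1)}$, which is (c).

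The map $X^{\wedge c} \rightarrow A^{\wedge c} \rightarrow A$ takes $f^c$ to $y^{4c}$. The weight $4cw$ is at most $N/2$, and $\PP$ is a domain. So $y^{4c} \neq 0$, by Theorem \ref{range}. Since $A$ is $p$-complete, this proves (a).

Now let $R$ and $F$ be as in (b), and let $F'$ be a Sylow $p$-subgroup of $F$. The spectrum $U_{F'}$ is connective, so $\pi_m(X \wedge U_{F'}) \rightarrow \pi_m(A \wedge U_{F'})$ is an isomorphism. By Lemma \ref{allcyclic}, $U_{F'}$ kills $f$, and by Lemma \ref{universal}, so does $R^{hF'}$. The transfer shows that $R^{hF} \rightarrow R^{hF'}$ is split injective, which gives (b).
\end{proof}

\section{Descent from the finite subgroups}

Throughout this section, $f \colon S^m \rightarrow X$ is any map with $X$ finite. We prove the following estimate. What matters is that it does not depend on $n$.

\begin{Thm}\label{descent}
Let $G$ be a closed subgroup of $G_n$ of dimension at most $d$, and let $c(d) = 30(d+1)(d+3)$. If $E_n^{hF}$ kills $f$ for every finite $p$-subgroup $F$ of $G \cap S_n$, then $E_n^{hG}$ kills $f^{c(d)}$.
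\end{Thm}

Let $P$ be a $p$-adic analytic pro-$p$ group. Its virtual cohomological dimension is $\dim P$, and this is its cohomological dimension if $P$ is torsion-free \cite{Serre}. The finite subgroups of $P$ fall into finitely many conjugacy classes \cite[Ch. 4]{DDMS}. In particular, $P$ has a largest finite normal subgroup $O(P)$.

We regard discrete $P$-spectra as hypercomplete sheaves of spectra on the site of finite discrete $P$-sets. By \cite[\S 7]{Davis}, for a closed subgroup $K$ there is a model
\[Z^{hK} \simeq \mathrm{holim}_\Delta \, (\Gamma^\bullet_P Z)^K, \qquad \Gamma^s_P Z = \mathrm{Map}_c(P^{s+1},Z),\]
which is functorial in the orbit $P/K$. This model shows that $Z^{hK} \simeq \mathrm{holim}_i \, (\tau_{\leq i}Z)^{hK}$.

\begin{Def}
An $E_1$-ring $Z$ in discrete $P$-spectra is \emph{admissible} if a power of $p$ is zero in $\pi_0(Z^{hP})$, and every finite subgroup of $P$ lies in an open subgroup $U$ such that $Z^{hU}$ kills $f$.
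\end{Def}

The restriction of an admissible ring to a closed subgroup is admissible. So is its pushforward along $P \rightarrow P/O(P)$, which is the hypercomplete sheaf $U/O(P) \mapsto Z^{hU}$. The pushforward has the same homotopy fixed points as $Z$.

\begin{Lem}\label{amplitude}
Let $\Psi$ be a finite homotopy limit of functors of the form $(-)^{hK}$. Suppose that $\pi_{-s}(\Psi(HM)) = 0$ for all $s > a$ and all $p$-primary discrete $P$-modules $M$. If $Z$ is admissible, then $\nu(\Psi(Z)) \leq a+1$.
\end{Lem}

\begin{proof}
The functor $\Psi$ is exact, preserves upper bounds on homotopy groups, and commutes with the limits of Postnikov towers. So if $Y$ is $j$-connective, with $p$-primary homotopy groups, then $\Psi(Y)$ is $(j-a)$-connective.

Let $V$ be finite, and put $Y_i = \Sigma^{-im} X^{\wedge i} \wedge V \wedge Z$. The underlying ring spectrum of $Z$ kills $f$, so the maps $Y_i \rightarrow Y_{i+1}$ given by $f$ are zero on homotopy groups. Hence, $\tau_{\geq j}Y_i \rightarrow Y_{i+1}$ lifts to $\tau_{\geq j+1}Y_{i+1}$, for every $j$. A class in $\pi_j(\Psi(Y_0))$ lifts to $\Psi(\tau_{\geq j}Y_0)$. Its image in $\Psi(Y_{a+1})$ therefore lifts to $\pi_j(\Psi(\tau_{\geq j+a+1}Y_{a+1}))$, which is zero.
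\end{proof}

Let $\AAA$ be the nerve of the profinite poset of nontrivial elementary abelian subgroups of $P$, with $P$ acting by conjugation. Let $r$ be the largest rank of such a subgroup. Scheiderer \cite{Scheiderer} proves that
\[H^s_c(P;M) \rightarrow H^s_P(\AAA;M)\]
is an isomorphism for all $s \geq \dim P + r$ and all $p$-primary discrete modules $M$. The nondegenerate simplices of $\AAA$ are chains $\sigma = (V_0 < \cdots < V_j)$, with $j < r$, and they form finitely many orbits. The stabilizer $P_\sigma$ is closed and contains $V_0$ as a normal subgroup.

\begin{Lem}\label{brown}
If $Z$ is admissible and $r \geq 1$, then
\[\nu(Z^{hP}) \leq \dim P + r + 1 + r \max_\sigma \nu(Z^{hP_\sigma}).\]
\end{Lem}

\begin{proof}
Let $Z^{h\AAA}$ be the homotopy limit of the finite semi-cosimplicial spectrum whose $j$th term is $\prod_\sigma Z^{hP_\sigma}$, where $\sigma$ runs over the orbits of nondegenerate $j$-simplices. There are $r$ terms, so $\nu(Z^{h\AAA}) \leq r \max_\sigma \nu(Z^{hP_\sigma})$.

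Let $\Psi(Z)$ be the fiber of $Z^{hP} \rightarrow Z^{h\AAA}$. Since $\pi_{-s}((HM)^{h\AAA}) = H^s_P(\AAA;M)$, Scheiderer's theorem shows that Lemma \ref{amplitude} applies with $a = \dim P + r$. Now use Lemma \ref{nu}(a).
\end{proof}

\begin{Lem}\label{induction}
Let $\dim P \leq d$. Suppose that all finite subgroups of $P$ are cyclic, or that $p=2$ and they all embed in $Q_8$. If $Z$ is admissible, then $\nu(Z^{hP}) \leq 15(d+1)(d+3)$.
\end{Lem}

\begin{proof}
First suppose that all finite subgroups are cyclic. This property passes to closed subgroups and to $P/O(P)$. We show by induction on $d$ that $\nu(Z^{hP}) \leq (d+1)(d+2)$. By pushing forward, we may assume that $O(P)$ is trivial. If $P$ is torsion-free, as it must be when $d=0$, then Lemma \ref{amplitude} gives $\nu(Z^{hP}) \leq d+1$.

Otherwise, $r=1$. No $P_\sigma$ is open. For if it were, $V_0$ would have finitely many conjugates, and by Dietzmann's lemma these would generate a nontrivial finite normal subgroup. So $\dim P_\sigma \leq d-1$, and Lemma \ref{brown} gives
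\[\nu(Z^{hP}) \leq (d+2) + d(d+1) \leq (d+1)(d+2).\]

For the second case, we prove the following by induction on $j$: if $p=2$, all finite subgroups of $P$ are generated by two elements, and those of $P/O(P)$ have order at most $2^j$, then $\nu(Z^{hP}) \leq (d+3)(2^{j+1}-1)$. Again, we may assume that $O(P)$ is trivial, and the torsion-free case follows from Lemma \ref{amplitude}. Otherwise, $1 \leq r \leq 2$. Since $O(P_\sigma)$ contains $V_0$, the inductive hypothesis applies to $P_\sigma$ with $j-1$ in place of $j$. Lemma \ref{brown} gives
\[\nu(Z^{hP}) \leq (d+3) + 2(d+3)(2^j-1) = (d+3)(2^{j+1}-1).\]
Take $j=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
Let $G_0 = G \cap S_n$, and let $P$ be the intersection of $G$ with the group of strict automorphisms. Then $P$ is an open normal pro-$p$ subgroup of $G$, and $[G_0:P]$ is prime to $p$. By Hewett's classification, $P$ satisfies the hypothesis of Lemma \ref{induction}.

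Let $\mathcal{E} = M_I \wedge M_I^\vee$, a finite $E_1$-ring of type $n$, and let $Z = F_n \wedge \mathcal{E}$. For a finite subgroup $H$ of $P$, we have
\[E_n^{hH} \wedge \mathcal{E} \simeq \mathrm{colim}_{U \supset H} \, (E_n^{hU} \wedge \mathcal{E}),\]
where $U$ is open in $G_n$. The left side kills $f$, so some $E_n^{hU} \wedge \mathcal{E}$ does. This spectrum has a unital map to $Z^{h(U \cap P)}$. Hence, $Z$ is admissible over $P$, and $\nu(Z^{hP}) \leq c(d)/2$.

Since $M_I$ is a retract of $\mathcal{E} \wedge M_I$, we have $\nu((F_n \wedge M_I)^{hP}) \leq c(d)/2$ for every $I$. By (\ref{definition}), $E_n^{hP}$ is the fiber of a self-map of the product of these spectra. By Lemma \ref{nu}, $E_n^{hP}$ kills $f^{c(d)}$.

It remains to see that, for finite $V$, the maps
\[\pi_\ast(V \wedge E_n^{hG}) \rightarrow \pi_\ast(V \wedge E_n^{hG_0}) \rightarrow \pi_\ast(V \wedge E_n^{hP})\]
are injective. Each source is obtained from its target by taking homotopy fixed points for a finite quotient group \cite[Thm. 4]{DH}. The second map is injective because $G_0/P$ has order prime to $p$. For the first, the Witt vectors $W(\mathbb{F}_{p^n})$ lift Galois-equivariantly to $\pi_0(E_n^{hS_n})$; see \cite[\S 1]{BG}. So $\pi_\ast(V \wedge E_n^{hG_0})$ is a $W(\mathbb{F}_{p^n})$-module with a semilinear action of $G/G_0 \subset \mathrm{Gal}$. Such a module has no higher cohomology, because $W(\mathbb{F}_{p^n})$ has an element of trace one. Thus, $\pi_\ast(V \wedge E_n^{hG})$ is its subgroup of invariants.
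\end{proof}

\section{Closed subgroups of bounded dimension}

We now combine the preceding two sections.

\begin{proof}[Proof of Theorem \ref{main}]
Let $c = c(d)$, and take $f \colon S^m \rightarrow X$ from Theorem \ref{finite}. Each $E_n$ is a complex orientable $E_\infty$-ring, and each finite $p$-subgroup $F$ of $S_n$ is cyclic or $Q_8$. So $f$ is killed by all the spectra $E_n^{hF}$. By Theorem \ref{descent}, the essential map $f^c$ is killed by every $E_n^{hG}$ with $\dim G \leq d$. The cells of $X^{\wedge c}$ lie in dimensions between $0$ and $c(m+1) \leq c^{2+o(1)} = d^{\,4+o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{resolution}]
Suppose that $T$ is a retract of a spectrum built by finitely many extensions from $j$ products of the given kind. Take $f$ from Theorem \ref{finite}, with $c = j\,c(d)$. By Theorem \ref{descent} and Lemma \ref{nu}, $\nu(T) \leq c$. But Theorem \ref{finite}(a) shows that $\nu(S^0_{(p)})$ and $\nu(S^0_p)$ are greater than $c$.
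\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Let $R$ be the product of the spectra $B_F$, where $F$ runs over the cyclic $p$-groups of order at most $b$, and also $Q_8$ if $p=2$. Let $K$ be the fiber of the unit $S^0 \rightarrow R$, let $c = c(d)$, and let $W$ be the cofiber of $K^{\wedge c} \rightarrow S^0$. Then $\Sigma K$ is connective, and $W$ has a filtration with quotients $K^{\wedge i} \wedge R$, for $0 \leq i < c$. By (\ref{count}) and Lemma \ref{small},
\[r(\pi_j(W)) \leq \exp(O(\log^2 j)),\]
where the constant depends on $p$, $d$, and $b$.

Apply Lemma \ref{large} with $\ell = k-1$. By Theorem \ref{range}, there is some $t \leq 2p^{2k}$ with $\rho_t(A) \geq p^{(k-1)^3/20}$. By (\ref{count}) and (\ref{basic}),
\[\rho_t(S^0) \geq \rho_t(A)/\beta_t(A) \geq p^{k^3/20 - O(k^2)}.\]
For large $k$, this exceeds $r(\pi_j(W))$ for all $j \leq t$. So some nonzero $z \in \pi_j(S^0)$ maps to zero in $W$, and hence lifts to $K^{\wedge c}$.

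By compactness, there is a finite spectrum $Y$ and a map $g \colon Y \rightarrow K \rightarrow S^0$, such that $z$ factors through $g^{\wedge c}$. The dual map $f \colon S^0 \rightarrow Y^\vee$ is killed by $R$. Let $G$ be as in the theorem. By Lemma \ref{universal}, $f$ is killed by $E_n^{hF}$ for every finite $p$-subgroup $F$ of $G \cap S_n$. By Theorem \ref{descent}, $Y^{\wedge c} \rightarrow S^0 \rightarrow E_n^{hG}$ is null, and so $z$ maps to zero.
\end{proof}

\begin{Rk}\label{freyd}
Freyd's generating hypothesis \cite{Freyd} asserts that an essential map of finite spectra is nonzero on homotopy groups. Apply it to the dual $\Sigma^m X^\vee \rightarrow S^0$ of the map in Theorem \ref{main}. Any nonzero element in the image is killed by every $E_n^{hG}$ with $\dim G \leq d$. Thus, the generating hypothesis implies Theorem \ref{sphere} with no bound on the torsion. The counting argument above does not reach this conclusion, because the constants in Lemma \ref{small} grow with the order of $F$. Theorem \ref{uniform} removes that dependence for $y(k)$, but its proof uses the gap in $\pi_\ast(y(k))$ recorded in (\ref{basic}), which the sphere does not have.
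\end{Rk}

\begin{thebibliography}{99}

\bibitem{ABG} V. Angeltveit, A. J. Blumberg, T. Gerhardt, M. A. Hill, T. Lawson, and M. A. Mandell, \emph{Topological cyclic homology via the norm}, Doc. Math. 23 (2018).

\bibitem{BD} M. Behrens and D. G. Davis, \emph{The homotopy fixed point spectra of profinite Galois extensions}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{BG} I. Bobkova and P. G. Goerss, \emph{Topological resolutions in $K(2)$-local homotopy theory at the prime $2$}, J. Topol. 11 (2018).

\bibitem{Burklund} R. Burklund, \emph{How big are the stable homotopy groups of spheres?}, arXiv:2203.00670.

\bibitem{CLM} F. R. Cohen, T. J. Lada, and J. P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{Davis} D. G. Davis, \emph{Homotopy fixed points for $L_{K(n)}(E_n \wedge X)$ using the continuous action}, J. Pure Appl. Algebra 206 (2006); arXiv:math/0501474.

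\bibitem{DH} E. S. Devinatz and M. J. Hopkins, \emph{Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups}, Topology 43 (2004).

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann, and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{Freyd} P. Freyd, \emph{Stable homotopy}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966.

\bibitem{GHMR} P. G. Goerss, H.-W. Henn, M. Mahowald, and C. Rezk, \emph{A resolution of the $K(2)$-local sphere at the prime $3$}, Ann. of Math. 162 (2005).

\bibitem{GH} P. G. Goerss and M. J. Hopkins, \emph{Moduli spaces of commutative ring spectra}, Structured ring spectra, London Math. Soc. Lecture Note Ser. 315, 2004.

\bibitem{Henn} H.-W. Henn, \emph{On finite resolutions of $K(n)$-local spheres}, Elliptic cohomology, London Math. Soc. Lecture Note Ser. 342, 2007.

\bibitem{Hewett} T. Hewett, \emph{Finite subgroups of division algebras over local fields}, J. Algebra 173 (1995).

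\bibitem{Hill} M. A. Hill, \emph{On the fate of $\eta^3$ in higher analogues of Real bordism}, arXiv:1507.08083.

\bibitem{HHR} M. A. Hill, M. J. Hopkins, and D. C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).

\bibitem{LSWX} G. Li, X. D. Shi, G. Wang, and Z. Xu, \emph{Hurewicz images of Real bordism theory and Real Johnson-Wilson theories}, Adv. Math. 342 (2019); arXiv:1707.03438.

\bibitem{MRS} M. Mahowald, D. C. Ravenel, and P. Shick, \emph{The triple loop space approach to the telescope conjecture}, Contemp. Math. 271, Amer. Math. Soc., 2001.

\bibitem{MNN} A. Mathew, N. Naumann, and J. Noel, \emph{Derived induction and restriction theory}, Geom. Topol. 23 (2019).

\bibitem{QV} D. Quillen and B. B. Venkov, \emph{Cohomology of finite groups and elementary abelian subgroups}, Topology 11 (1972).

\bibitem{Ravenel} D. C. Ravenel, \emph{The non-existence of odd primary Arf invariant elements in stable homotopy}, Math. Proc. Cambridge Philos. Soc. 83 (1978).

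\bibitem{Scheiderer} C. Scheiderer, \emph{Farrell cohomology and Brown theorems for profinite groups}, Manuscripta Math. 91 (1996), 247--281.

\bibitem{Serre} J.-P. Serre, \emph{Sur la dimension cohomologique des groupes profinis}, Topology 3 (1965), 413--420.

\end{thebibliography}

\end{document}
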